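\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathrm{GL}(2)}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jn}{\langle n\rangle}

\title[$\G$-Structures, Exotic Holonomy and Completeness]{$\G$-Structures in Dimension Four,\\ Exotic Holonomy and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

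\begin{document}

\begin{abstract}
We show that $\R^4$ carries geodesically complete torsion-free connections whose holonomy is Bryant's exotic group $\mathrm{GL}^+(2,\R)$, acting irreducibly on binary cubics. The connections come from global solutions of the integrable system for $H$-flat $\G$-structures. They depend on an arbitrary small function of two variables and include real-analytic examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_3\subset\mathrm{GL}(4,\R)$ be the image of $\mathrm{GL}(2,\R)$ acting on binary cubics. A reduction of the coframe bundle of a $4$-manifold to $G_3$ is called a \emph{$\G$-structure}. Bryant~\cite{Br} discovered that the identity component $G_3^+\simeq\mathrm{GL}^+(2,\R)$ and its subgroup $\mathrm{SL}(2,\R)$ are holonomy groups of torsion-free connections, although Berger's list~\cite{Be} contains neither. These were the first \emph{exotic} holonomies; see~\cite{MS} for the classification that followed. The local theory of torsion-free $\G$-structures has since become a part of the theory of dispersionless integrable systems. Ferapontov--Kruglikov~\cite{FK} obtain them from characteristic varieties of integrable hierarchies. Kry\'nski--Mettler~\cite{KM} prove that they are \emph{$H$-flat}, that is, locally given by a coframing $h\,\d x$ with $h$ in a four-dimensional unipotent group $H$, and that the resulting equations for $h$ have a Lax pair.

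Once a holonomy group is known to occur locally, one asks for complete examples. For $\mathrm{G}_2$ and $\mathrm{Spin}(7)$ they were found by Bryant--Salamon~\cite{BS}. For the exotic groups, the results known to us point the other way. Schwachh\"ofer~\cite{S1} proved that a torsion-free connection with holonomy $\mathrm{SL}(2,\R)\subset G_3$ is never complete. Chi--Merkulov--Schwachh\"ofer~\cite{CMS} proved the same for $\mathrm{SL}(2,\R)\cdot\mathrm{SO}(p,q)$ with $pq\neq0$ and $p+q\geqslant3$. Homogeneous $G_3$-connections exist on compact manifolds~\cite{S2}, but for such connections compactness does not imply completeness. We know of no earlier complete example with holonomy $G_3^+$.

Here we show that \emph{$\R^4$ carries geodesically complete torsion-free connections with holonomy $G_3^+$}. To every small, rapidly decreasing function $f(s,y)$ supported in a strip we associate an $H$-flat torsion-free $\G$-structure on all of $\R^4$ (Theorem~\ref{thm:exist}). Its connection $\nabla^f$ has holonomy $G_3^+$ unless $f=0$, and compactly supported $f$ give an infinite-dimensional family of inequivalent connections (Theorem~\ref{thm:hol}). Our main result, Theorem~\ref{thm:complete}, states that every $\nabla^f$ is complete. For suitable $f$ the connection is real-analytic.

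The structures we use are Veronese webs in the sense of Gelfand--Zakharevich~\cite{GZ}; for their relation to $G_3$-connections see~\cite{FK,K1}. The construction of such webs from a non-linear Riemann--Hilbert problem goes back to Zakharevich~\cite{Z}. It is close to the inverse spectral transform of Manakov--Santini~\cite{MSa}, made rigorous for the Pavlov equation in~\cite{GSW,W}, and to the holomorphic discs of LeBrun--Mason~\cite{LM}. What is new is the control of the holonomy and, above all, of the geodesics.

Smallness of $f$ does not by itself give this control. A point of $\R^4$ is a cubic polynomial $x$, and to first order in $f$ the Christoffel symbols are integrals of $f_{yy}$ over the graph of $x$. Along rays of cubics with a double or a triple root they decay in general only like $|x|^{-1/2}$ or $|x|^{-1/3}$. We therefore measure the connection in a norm which varies with the point and is selected by a minimisation in the manner of Kempf--Ness~\cite{KN}. Geodesics are then compared with straight lines on all scales at once, by counting zeros of a smoothed discriminant.

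\section{$\G$-structures and Veronese webs}

In this section we fix notation and compute the connection for a class of torsion-free $\G$-structures.

\subsection{Connections}

Let $V_n$ be the space of real polynomials of degree at most $n$ in a variable $\lambda$, regarded as binary forms of degree $n$, and put $V=V_3$. A prime denotes the derivative in $\lambda$. The Lie algebra of $G_3$ consists of the operators
$$
p\mapsto \alpha p'-\tfrac32\alpha'p+\varphi p,\qquad \alpha\in V_2,\quad\varphi\in\R.
$$
A coframing $\theta=\theta_0+\lambda\theta_1+\lambda^2\theta_2+\lambda^3\theta_3$ with values in $V$ defines a $\G$-structure. We write $\theta(s)$ for its value at $\lambda=s$ and $\theta[v]$ for its value on a tangent vector $v$. The exterior derivative is taken at fixed $\lambda$. A compatible connection is given by a $V_2$-valued $1$-form $\alpha$ and a $1$-form $\varphi$. It is torsion-free if
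\begin{equation}\label{eq:tf}
\d\theta+\alpha\wedge\theta'-\tfrac32\alpha'\wedge\theta+\varphi\wedge\theta=0,
\end{equation}
and there is at most one such connection~\cite{Br}. A curve $x(t)$ is a geodesic if $p=\theta[\dot x]$ satisfies
\begin{equation}\label{eq:geod}
\dot p=-\alpha[\dot x]\,p'+\tfrac32\alpha'[\dot x]\,p-\varphi[\dot x]\,p.
\end{equation}
The trace of the curvature is $4\,\d\varphi$. A root $\sigma\in\mathbb{CP}^1$ of a parallel cubic obeys $\d\sigma=\alpha(\sigma)$. This defines a connection on the trivial $\mathbb{CP}^1$-bundle, with curvature $\d\alpha+\alpha\wedge\alpha'$.

\subsection{A class of torsion-free structures}

For $s\in\R$ put
$$
Q_sp=\frac{p(\lambda)-p(s)}{\lambda-s}.
$$

\begin{lem}\label{lem:conn}
Suppose that
\begin{equation}\label{eq:web}
\d\theta=\theta\wedge\int\eps(s)\,Q_s\theta\,\d s,
\end{equation}
where $\eps(s)\,\d s$ is a compactly supported signed measure depending smoothly on the point. Then the $\G$-structure is torsion-free, with
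\begin{equation}\label{eq:conn}
\alpha=b\theta'-3b'\theta,\quad b=\frac19\int\eps(s)(\lambda-s)\,\d s,\quad\varphi=\frac13\int\eps(s)\theta'(s)\,\d s.
\end{equation}
\end{lem}

\begin{proof}
By linearity and translation in $\lambda$ it suffices to consider a unit mass at $s=0$. Then $\alpha=-\frac19(3\theta_0+2\lambda\theta_1+\lambda^2\theta_2)$ and $\alpha\wedge\theta'=\frac13\theta'\wedge\theta$. The last three terms of~\eqref{eq:tf} add up to
$$
\tfrac13\big(\theta'+(\theta_1+\lambda\theta_2)+\theta_1\big)\wedge\theta=Q_0\theta\wedge\theta.\qedhere
$$
\end{proof}

Equation~\eqref{eq:web} gives $\theta\wedge\d\theta=0$ for each $\lambda$, so these structures are Veronese webs.

\begin{ex}
Let $\theta=\d x_0+(\lambda-\gamma(x_0))(\d x_1+\lambda\,\d x_2+\lambda^2\d x_3)$. Then~\eqref{eq:web} holds with the mass $-\gamma_{x_0}$ placed at $s=\gamma$. The hyperplanes $x_0=\mathrm{const}$ are totally geodesic, and on them $a=p'(\gamma)$ satisfies $\dot a=\frac49\gamma_{x_0}a^2$. Hence the connection is incomplete for every non-constant $\gamma$, however small. For periodic $\gamma$ it descends to the torus.
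\end{ex}

\section{Global $H$-flat solutions}

From now on the manifold is $V$ itself, with points $x=x_0+x_1\lambda+x_2\lambda^2+x_3\lambda^3$ and coordinate fields $\p_k$. As in~\cite{KM}, let $H$ be the group of matrices
$$
\begin{pmatrix}1&A&B&D\\0&1&A&C\\0&0&1&A\\0&0&0&1\end{pmatrix},
$$
acting on the column of coefficients of a cubic. We call a smooth real function $f(s,y)$ on $\R^2$ \emph{admissible} if it vanishes for $|s|\geqslant1$ and
$$
\delta:=\sup_{s,y}\,(1+|y|)^{16}\sum_{j+k\leqslant2}|\p_s^j\p_y^kf|\leqslant\delta_0.
$$
Here $\delta_0>0$ is an absolute constant which will be decreased finitely many times. The symbols $\lesssim$, $\approx$ and $O(\cdot)$ always involve absolute constants.

On the upper half-plane $\U$ consider the Cauchy integral
$$
\Ca g(\lambda)=\frac1\pi\int\frac{g(s)}{s-\lambda}\,\d s.
$$
Its boundary value is $\Hi g+\mathrm{i}g$, where the Hilbert transform $\Hi$ is an isometry of $L^2(\R)$ commuting with differentiation.

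\begin{thm}\label{thm:exist}
Let $f$ be admissible. For every $x\in V$ the equation
\begin{equation}\label{eq:RH}
g=f(s,x+\Hi g)
\end{equation}
has a unique solution $g\in L^2(\R)$. Put
$$
u=x+\Hi g,\qquad\Phi=x+\Ca g,\qquad\psi=\arctan f_y(s,u),\qquad m=\exp\Ca\psi.
$$
Then $|\Ca g|+|m-1|\lesssim\delta$ on $\overline\U$, and
$$
\d\Phi=m\theta,\qquad\theta=h\,\d x,
$$
where $h\colon V\to H$ is the smooth map with $C=B$ and
$$
m^{-1}=1+A\lambda^{-1}+B\lambda^{-2}+D\lambda^{-3}+\cdots\qquad(\lambda\to\infty).
$$
The coframing $\theta$ satisfies~\eqref{eq:web} with
\begin{equation}\label{eq:eps}
\pi\eps=\Re m\cdot(\p_y\arctan f_y)(s,u).
\end{equation}
If $f=f_1(s)f_2(y)$ with $f_2$ real-analytic, then $h$ is real-analytic.
\end{thm}

We denote the resulting torsion-free connection by $\nabla^f$.

\begin{rmk}
Equation~\eqref{eq:RH} says that $\Im\Phi=f(s,\Re\Phi)$ on the real axis. Thus $V$ parametrises holomorphic discs with boundary on a totally real surface. The functions $(A,B,B,D)$ form a global solution of the integrable system of~\cite[Theorem 4.1]{KM}.
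\end{rmk}

The bounds in the theorem are uniform in $x$, and this requires some preparation. Fix $x$. For $n\in\mathbb{Z}$ put $\jn=1+|n|$, $\delta_n=\delta\jn^{-16}$ and
$$
E_n=\{s\in[-1,1]:|x(s)-n|\leqslant2\}.
$$
A \emph{window of level $n$} is a component $J$ of $\{s\in[-2,2]:|x(s)-n|\leqslant3\}$ which meets $E_n$. There are at most three windows of each level and finitely many in all, and they cover $[-1,1]$. Write $\|\cdot\|_J$ for the supremum norm on $J$. By Markov's inequality and by the definition,
\begin{equation}\label{eq:markov}
\|x^{(k)}\|_J\lesssim|J|^{-k}\quad(k\geqslant1),\qquad\text{and}\qquad|J|<1\ \Rightarrow\ \|x'\|_J\geqslant|J|^{-1}.
\end{equation}
Define the seminorm $[a]=\max_J|J|^{1/2}\|a'\|_{L^2(J)}$, the maximum being taken over the windows of all levels. Note that $[x]\lesssim1$. Finally, fix $\chi\in C_c^\infty(-1,1)$ with $\sum_n\chi(y-n)=1$, and for a function $F(s,y)$ put $F_n=\chi(y-n)F$.

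\begin{lem}\label{lem:hilbert}
Let $F$ vanish for $|s|\geqslant1$ and satisfy $|F|+|\nabla F|\lesssim\delta(1+|y|)^{-16}$. Let $u,\omega\in W^{1,2}_{\mathrm{loc}}$ satisfy $|u-x|\leqslant1$ and $[u]+\|\omega\|_\infty+[\omega]\lesssim1$. Then $a=\omega F(s,u)$ satisfies
$$
\|a\|_\infty+[a]+\|\Hi a\|_\infty+[\Hi a]\lesssim\delta.
$$
\end{lem}

\begin{proof}
The function $a_n=\omega F_n(s,u)$ is supported in $E_n$, and $\|a_n\|_\infty+[a_n]\lesssim\delta_n$. It is the sum of its restrictions $a_J$ to the windows $J$ of level $n$. These lie in $W^{1,2}(\R)$, with $\|a_J\|_2\lesssim\delta_n|J|^{1/2}$ and $\|a_J'\|_2\lesssim\delta_n|J|^{-1/2}$. Hence
$$
\|\Hi a_J\|_\infty^2\leqslant\|a_J\|_2\|a_J'\|_2\lesssim\delta_n^2.
$$
Let $K$ be any window. If $|K|\lesssim|J|$, then $|K|^{1/2}\|(\Hi a_J)'\|_{L^2(K)}\lesssim\delta_n$ because $\Hi$ is an isometry. If $|K|/|J|$ exceeds a suitable absolute constant, then the distance from $J$ to $K$ is at least $|K|$. Indeed, otherwise $|J|<1$ and $\|x'\|_J\lesssim\|x'\|_K\lesssim1/|K|$, against~\eqref{eq:markov}. In this case $|(\Hi a_J)'|\lesssim\delta_n|J|/|K|^2$ on $K$. So $[\Hi a_J]\lesssim\delta_n$, and we sum over $J$ and $n$.
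\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The right hand side of~\eqref{eq:RH} is a contraction of $L^2(\R)$. By Lemma~\ref{lem:hilbert}, its iterates starting from $0$ all satisfy
$$
\|g\|_\infty+[g]+\|\Hi g\|_\infty+[\Hi g]\lesssim\delta,
$$
and so does the fixed point. In particular $g\in W^{1,2}(\R)$. The lemma gives the same bound for $\psi$. The maximum principle now yields the bounds for $\Ca g$ and $m$.

The map $(x,g)\mapsto g-f(s,x+\Hi g)$ is smooth from $V\times W^{1,2}$ to $W^{1,2}$, and analytic if $f=f_1f_2$ as in the statement. Its derivative in $g$ is $1-a\Hi$ with $a=f_y(s,u)\in W^{1,2}$ and $|a|\leqslant\delta$. If $v-\tau a\Hi v=k$ with $0\leqslant\tau\leqslant1$, then
$$
(1-\delta)\|v\|_2\leqslant\|k\|_2,\qquad(1-\delta)\|v'\|_2\leqslant\|k'\|_2+\|a'\|_2\|v\|_2^{1/2}\|v'\|_2^{1/2}.
$$
By the method of continuity $1-a\Hi$ is invertible on $W^{1,2}$. Hence $g$ and $\psi$ depend smoothly, respectively analytically, on $x$.

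On the real axis $\Im\d\Phi=f_y\Re\d\Phi$ and $\arg m=\psi$, so $\theta:=\d\Phi/m$ is real there. By reflection and Liouville's theorem $\theta$ is a real polynomial in $\lambda$. It is the polynomial part of $\d x/m$ at infinity, which is $h\,\d x$. Next, $\d u(s)=\Re m(s)\,\theta(s)$, and therefore
\begin{equation}\label{eq:dpsi}
\d\psi(s)=\pi\eps(s)\theta(s),\qquad\d\log m=\int\frac{\eps(s)\theta(s)}{s-\lambda}\,\d s.
\end{equation}
Since $m\theta$ is closed, $\d\theta=\theta\wedge\d\log m$, which is~\eqref{eq:web}.
\end{proof}

A tangent vector $v\in V$ is the polynomial part of $mp$, where $p=\theta[v]$. As $m-1=\Ca(\Im m)$, this gives
\begin{equation}\label{eq:eta}
v=p-\int\eta(s)\,Q_sp\,\d s,\qquad\pi\eta=\Im m=\Re m\cdot f_y(s,u).
\end{equation}

\section{Holonomy}

\begin{thm}\label{thm:hol}
Let $f$ and $\tilde f$ be admissible.
\begin{enumerate}
\item If $f\neq0$, then the holonomy group of $\nabla^f$ is $G_3^+$.
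\item Suppose that $f$ and $\tilde f$ vanish for $|y|\geqslant1$, and let $x_*\in V$ be the constant polynomial $3$. If a diffeomorphism $\Psi$ of $V$ takes $\nabla^f$ to $\nabla^{\tilde f}$ and agrees with the identity to first order at $x_*$, then $f=\tilde f$.
\end{enumerate}
\end{thm}

\begin{rmk}
By (2), a compactly supported $f$ is determined by the isomorphism class of the connection together with one coframe. The bundle of adapted coframes has dimension eight. In this sense the connections depend, up to diffeomorphism, on an arbitrary function of two variables.
\end{rmk}

We put $e_j=\int s^j\eps(s)\,\d s$, so that $9b=e_0\lambda-e_1$. For a $2$-form $\Omega=\sum_{j<k}\Omega_{jk}\theta_j\wedge\theta_k$ let $\tr\Omega=\Omega_{03}-3\Omega_{12}$. This is the contraction with the $\mathrm{SL}(2,\R)$-invariant bivector on $V$.

\begin{lem}\label{lem:trace}
We have $\tr(\d\alpha+\alpha\wedge\alpha')=12\,b^2$.
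\end{lem}

\begin{proof}
All formulae are covariant under translation of $\lambda$, so we may compute at $\lambda=0$. By~\eqref{eq:eps}, $\eps$ is $e^{\Hi\psi}$ times a function of $(s,u)$. From~\eqref{eq:dpsi} and $\theta[\p_0]=1$ we obtain
$$
\d\eps(s)=\p_0\eps(s)\,\theta(s)+\eps(s)\int\eps(t)\,(Q_t\theta)(s)\,\d t.
$$
Put $E=\p_0e_3$. Then the coefficient of $\theta_3$ in $\d e_0$ is $E+2e_0e_2+e_1^2$, and that of $\theta_2$ in $\d e_1$ is $E+e_0e_2+e_1^2$. Moreover,
\begin{gather*}
\alpha(0)=-\tfrac19(3e_0\theta_0+e_1\theta_1),\qquad\alpha'(0)=-\tfrac29(e_0\theta_1+e_1\theta_2),\\
\d\theta_0=\theta_0\wedge(e_0\theta_1+e_1\theta_2+e_2\theta_3),\\
\d\theta_1=\theta_1\wedge(e_1\theta_2+e_2\theta_3)+\theta_0\wedge(e_0\theta_2+e_1\theta_3).
\end{gather*}
So in $-9\,\d\alpha(0)$ the coefficient of $\theta_0\wedge\theta_3$ is $-3E-3e_0e_2-2e_1^2$, and that of $\theta_1\wedge\theta_2$ is $-E-e_0e_2$. Hence $\tr\d\alpha(0)=\frac29e_1^2$. Also $\tr(\alpha\wedge\alpha')(0)=-\frac2{27}e_1^2$. The sum is $\frac4{27}e_1^2=12\,b(0)^2$.
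\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
(1) We first show that $e_0\not\equiv0$. By~\eqref{eq:dpsi}, the moments $\psi_j=\pi^{-1}\int s^j\psi\,\d s$ satisfy
$$
\d\psi_j=\sum_{k=0}^3e_{j+k}\theta_k,\qquad\p_0\psi_j=e_j.
$$
Both $\psi_j$ and $e_j$ tend to zero as $x_0\to\infty$. So $e_j\equiv0$ implies $\psi_j\equiv0$ and then $e_{j+1}\equiv0$. If $e_0\equiv0$, it follows that $\psi\equiv0$. Since $u(s)$ takes every real value as $x$ varies, we get $f_y=0$ and $f=0$, contrary to the assumption.

Now $\theta[\p_0]=1$ and $\theta[\p_1]=\lambda+A$ give $\varphi[\p_0]=0$ and $\varphi[\p_1]=e_0/3$. Thus $\d\varphi[\p_0,\p_1]=\p_0e_0/3\not\equiv0$, and the holonomy algebra is not contained in $\mathfrak{sl}(2,\R)$. As the holonomy group is connected, it remains to show that its algebra contains $\mathfrak{sl}(2,\R)$.

Otherwise the algebra is solvable and fixes a point of $\mathbb{CP}^1$, so there is a parallel section $\sigma\colon V\to\mathbb{CP}^1$. The curvature $\d\alpha+\alpha\wedge\alpha'$ vanishes at $\sigma$, and by Lemma~\ref{lem:trace} so does $b$. Wherever $\sigma$ is finite we therefore have
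\begin{equation}\label{eq:sigma}
\d\sigma=-\tfrac13e_0\,\theta(\sigma).
\end{equation}
Where $e_0\neq0$, the function $\sigma=e_1/e_0$ is real, finite and has non-zero differential. So $\sigma$ takes two different real values $s_1$ and $s_2$. Let $\Sigma_j$ be the level set of $u(s_j)$ through a point where $\sigma=s_j$. Since $\p_0u=\Re m>0$ and $u-x$ is bounded, $\Sigma_j$ is a graph over $(x_1,x_2,x_3)$ and is connected. The form $\theta(s_j)$ vanishes on $\Sigma_j$, so uniqueness for~\eqref{eq:sigma} along curves gives $\sigma=s_j$ on $\Sigma_j$. However, the map $(x_0,x_1)\mapsto(u(s_1),u(s_2))$ is a bounded perturbation of a linear isomorphism and hence onto. So $\Sigma_1$ meets $\Sigma_2$, a contradiction.

(2) We use the twistor complex structure (cf.~\cite{K2}). Identify $V\times\U$ with the bundle of complex lines spanned by cubes whose root lies in $\U$. The span of the forms
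$$
\theta(\lambda),\qquad\theta'(\lambda),\qquad\d\lambda-\alpha(\lambda)
$$
depends only on the $\G$-structure and its connection. By~\eqref{eq:conn} and $\d\Phi=m\theta$, it is the span of the total differentials of $\lambda$, $\Phi$ and $\Phi'$. These are independent of their conjugates. Hence $V\times\U$ is a complex manifold with local holomorphic coordinates $(\lambda,\Phi,\Phi')$.

Near $x_*$ both connections are the standard flat one, so $\Psi$ is the identity there. By parallel transport $\Psi$ identifies the two $\G$-structures. It thus lifts to a biholomorphism which is the identity on an open set. By the identity theorem the lift preserves $\lambda$, and $\tilde\Phi(\Psi(x),\lambda)=\Phi(x,\lambda)$. The polynomial parts give $\Psi(x)=x$, and the boundary values give $\tilde f=f$.
\end{proof}

\section{Completeness}

\begin{thm}\label{thm:complete}
For every admissible $f$ the connection $\nabla^f$ is geodesically complete.
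\end{thm}

Let $f=f_1(s)e^{-y^2}$ with $f_1\in C_c^\infty(-1,1)$ small and non-zero. Theorems~\ref{thm:exist}, \ref{thm:hol} and~\ref{thm:complete} then give:

\begin{cor}
There is a real-analytic, geodesically complete, torsion-free connection on $\R^4$ with holonomy $G_3^+$.
\end{cor}

\begin{rmk}
We do not know whether a complete connection with holonomy $G_3^+$ exists on a compact manifold.
\end{rmk}

\subsection{Adapted norms}

For $z=s+\mathrm{i}w\in\U$ and $v\in V_n$ put
$$
|v|_z^2=\sum_{k=0}^n\binom nk^{-1}w^{2k-n}\bigg(\frac{v^{(k)}(s)}{k!}\bigg)^2.
$$
The norm $|\cdot|_{\mathrm i}$ is $\mathrm{SO}(2)$-invariant, and the family is $\mathrm{SL}(2,\R)$-equivariant. Note that $|v|_z\approx w^{-n/2}\|v\|_{[s-w,s+w]}$ for $n\leqslant3$. Let $\dist$ be the hyperbolic distance. Every unit speed geodesic $\gamma$ of $\U$ is congruent to $\mathrm{i}e^r$, so that
\begin{equation}\label{eq:exp}
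|v|^2_{\gamma(r)}=\sum_{k\in\{-n,-n+2,\dots,n\}}a_ke^{kr},\qquad a_k\geqslant0.
\end{equation}
In particular $|v|_{\tilde z}\leqslant e^{n\dist(z,\tilde z)/2}|v|_z$. Let $\beta(z)^2$ be the sum of $|v|_z^2$ over a basis of $V$ which is orthonormal for $|\cdot|_{\mathrm i}$. Then
$$
\beta(z)\approx e^{3\dist(z,\mathrm{i})/2},\qquad\beta(z)\geqslant1,\qquad\beta(z)\geqslant|1|_z=w^{-3/2}.
$$
We write $\Delta$ for the discriminant, an $\mathrm{SL}(2,\R)$-invariant quartic form on $V$.

\begin{lem}\label{lem:KN}
Let $v_1,\dots,v_k$ span $V$, where $k\leqslant6$. Then $N(z)=(\sum_j|v_j|_z^2)^{1/2}$ attains its minimum at a unique point $z_N$.
\begin{enumerate}
\item Along each ray $\gamma$ from $z_N$ we have $N(\gamma(r))^2\approx a_1e^r+a_3e^{3r}$ with $a_1\geqslant0$ and $a_3>0$. Moreover, $N(\gamma(\tilde r))\geqslant\frac12e^{(\tilde r-r)/2}N(\gamma(r))$ for $\tilde r\geqslant r\geqslant0$.
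\item $N(z_N)^4\approx\max\{|\Delta(\sum_jc_jv_j)|:|c_j|\leqslant1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $N^2$ is proper, and strictly convex by~\eqref{eq:exp}. Along a ray from its minimum the coefficients satisfy $a_1+3a_3=a_{-1}+3a_{-3}$. Hence $N^2$ lies between $a_1e^r+a_3e^{3r}$ and four times this quantity, which gives (1).

For (2) we may assume that $z_N=\mathrm{i}$ and $N(\mathrm{i})=1$. The tuples, spanning or not, for which $\mathrm{i}$ is a critical point with $N(\mathrm{i})=1$ form a compact set. So it suffices to show that $\Delta$ does not vanish on the span of such a tuple. Suppose it does. If the span contains a cubic with a double but not triple root, move it to $\lambda^2$. For $v$ in the span, $\Delta(\lambda^2+tv)=-4tv(0)+O(t^2)$ gives $v(0)=0$, and the next term $t^2v'(0)^2$ gives $v'(0)=0$. Otherwise the span consists of cubes and is a line, as $\Delta(1+\lambda^3)\neq0$. In both cases the $v_j$ have a common double root in $\mathbb{RP}^1$. Along the geodesic from $\mathrm{i}$ towards this root only negative exponents occur in~\eqref{eq:exp}, so $\mathrm{i}$ is not critical.
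\end{proof}

We often use the following consequence of (1): if $N(z)\lesssim\min N$, then $\dist(z,z_N)\lesssim1$. For $x,p\in V$ and $T>0$ define
$$
N_x(z)^2=|x|_z^2+\beta(z)^2,\qquad N_T(z)^2=N_x(z)^2+T^2|p|_z^2.
$$
Denote the minimum points by $z_x$ and $z_T$, and the minima by $R(x)$ and $R_T$. Then $1\leqslant R(x)\leqslant R_T$. Consider also the positive polynomial of degree eight
$$
P(x)=\int_{|\xi|_{\mathrm i}\leqslant1}\Delta(x+\xi)^2\,\d\xi.
$$
Let $T_1\leqslant\dots\leqslant T_8\leqslant\infty$ be the moduli of the complex zeros of $\tau\mapsto P(x+\tau p)$, where missing zeros count as $\infty$. Lemma~\ref{lem:KN}(2) and the equivalence of norms on finite-dimensional spaces of polynomials give
\begin{equation}\label{eq:RP}
R(x)^8\approx P(x),\qquad R_T^8\approx\max_{|\tau|\leqslant T}P(x+\tau p)\approx P(x)\prod_{j=1}^8\Big(1+\frac T{T_j}\Big),
\end{equation}
with $\tau$ real. By the invariance of $\Delta$, for every $z$ we also have
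\begin{equation}\label{eq:Plip}
|P(x+v)-P(x)|\lesssim|v|_z\big(N_x(z)+|v|_z\big)^7.
\end{equation}

\subsection{The size of the connection}

Put
$$
\kappa(x)=\frac{\beta(z_x)}{R(x)^2},\qquad c=c(x,p)=\kappa(x)\,|p|_{z_x}.
$$

\begin{prop}\label{prop:size}
Let $v$ be a tangent vector at $x$ and $p=\theta[v]$. Then for all $z\in\U$ and $T>0$,
$$
|\varphi[v]|\lesssim\delta c,\qquad|b|_{z_T}|p|_{z_T}\lesssim\delta c,\qquad|v-p|_z\lesssim\delta|p|_z+\delta c\,\beta(z).
$$
\end{prop}

\begin{proof}
By~\eqref{eq:eps} and~\eqref{eq:eta}, each of $\pi\eps$ and $\pi\eta$ is a sum, over all levels $n$ and all windows $J$ of level $n$, of functions
$$
\zeta_J=\Re m\cdot\p_yF_n(s,u)\,1_J,
$$
where $F=\arctan f_y$ or $F=f$. Fix such a window and a point $s_J\in J$. Define $w\in(0,1]$ and $z_J\in\U$ by
$$
w^{-1}=\max\big\{1,\ |J|\,|x''(s_J)|,\ (|J|\,|x'''|)^{1/2}\big\},\qquad z_J=s_J+\mathrm{i}w.
$$
By~\eqref{eq:markov} we have $|J|\lesssim w$, and the cubic
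$$
X(\mu)=\frac{|J|}w\big(x(s_J+w\mu)-n\big)
$$
has coefficients $X_k=O(1)$. If $w<1$, then $|X_2|+|X_3|\geqslant\frac16$.

\emph{Step 1. For $k\in C^1(J)$,}
\begin{equation}\label{eq:gain}
\Big|\int\zeta_Jk\,\d s\Big|\lesssim\delta_n|J|^2\big(\|k'\|_J+w^{-1}\|k\|_J\big).
\end{equation}
As $|\zeta_J|\lesssim\delta_n$, we may assume that $|J|/w$ is smaller than a suitable absolute constant. Differentiating~\eqref{eq:RH} in $s$ shows that on the real axis
$$
\Im(\Phi'/m)=\nu:=e^{-\Hi\psi}f_s(s,u)\cos\psi.
$$
Lemma~\ref{lem:hilbert} gives $|\Ca\nu|\lesssim\delta$. Since $\Ca(g')$ and $\Ca\nu$ belong to the Hardy space, reflection shows that $q=\Phi'/m-\Ca\nu$ is a real polynomial of degree at most two. In particular,
$$
\Re m\cdot q=u'+O(\delta)\qquad\text{on }\R.
$$
On the Euclidean disc of radius $w/2$ about $z_J$ we have $|x'|\lesssim1/|J|$, and $|(\Ca g)'|\lesssim\delta/w$ by Cauchy's estimate. So $|q-x'|\lesssim\delta/|J|$ on this disc. As $q$ and $x'$ are quadratic, it follows that
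$$
\|q-x'\|_J\lesssim\frac\delta{|J|},\qquad\|q'\|_J+\|x''\|_J\lesssim\frac1{w|J|}.
$$
Together with~\eqref{eq:markov} this gives $|q|\geqslant1/(2|J|)$ on $J$. Now
$$
\zeta_Jq=\frac{\d}{\d s}F_n(s,u)+O(\delta_n)\qquad\text{on }J,
$$
and $F_n(s,u)=O(\delta_n)$ vanishes at the ends of $J$. Multiplying by $k/q$ and integrating by parts proves~\eqref{eq:gain}.

\emph{Step 2. With $M_J=|J|^2w^{-1/2}$ and $d=\dist(z_J,z_x)$,}
\begin{equation}\label{eq:MJ}
e^{3d/2}M_J\lesssim\jn^{14}\kappa(x).
\end{equation}
We have $\beta(z_J)\approx w^{-3/2}$ and $R(x)\leqslant N_x(z_J)\lesssim\jn w^{-1/2}|J|^{-1}$. Hence $M_J\lesssim\jn^2\beta(z_J)/R(x)^2$, and it suffices to show that
$$
e^{3d/2}\beta(z_J)\lesssim\jn^{12}\beta(z_x).
$$
This is clear if $w=1$, for then $\dist(z_J,\mathrm{i})\lesssim1$. Let $w<1$ and $Z=(z_x-s_J)/w$. From $|x-n|_{z_x}\lesssim\jn R(x)$ we get $|X|_Z\lesssim\jn^2$. Put $\tilde X(\mu)=\mu^3X(-1/\mu)$ and $\tilde Z=-1/Z$, so that $|\tilde X|_{\tilde Z}=|X|_Z$. If $|\tilde Z|\leqslant1$, then evaluating $\tilde X$ and $\tilde X'$ at $\Re\tilde Z$ gives
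$$
\tfrac16\leqslant|\tilde X(0)|+|\tilde X'(0)|\lesssim\jn^2|\tilde Z|^{1/2}.
$$
So in any case $|Z|\lesssim\jn^4$, and
$$
e^d\leqslant\frac{1+|Z|^2}{\Im Z}\lesssim\frac{\jn^8w}{\Im z_x}.
$$
Since $\beta(z_x)\geqslant(\Im z_x)^{-3/2}$, the claim follows.

\emph{Step 3.} Let $b_J$, $\varphi_J$ and $\xi_J$ be the contributions of $J$ to $b$, $\varphi[v]$ and $v-p$ in~\eqref{eq:conn} and~\eqref{eq:eta}. Apply~\eqref{eq:gain} to $k=1$, $k=s_J-s$, $k=p'(s)$ and $k=(Q_sp)(\lambda)$. For the last choice note that, for $s\in J$ and real $\lambda$,
$$
w\,|(Q_sp)(\lambda)|+w^2|\p_s(Q_sp)(\lambda)|\lesssim|p(\lambda)|+w^{3/2}|p|_{z_J}.
$$
We obtain
\begin{gather*}
|b_J|_{z_J}\lesssim\delta_nM_J,\qquad|\varphi_J|\lesssim\delta_nM_J|p|_{z_J},\\
|\xi_J(\lambda)|\lesssim\delta_n|p(\lambda)|+\delta_nM_J|p|_{z_J}.
\end{gather*}
Pass from $z_J$ to $z_x$ by~\eqref{eq:MJ} and sum, using $\sum_n\delta_n\jn^{14}\lesssim\delta$. This gives $|b|_{z_x}\lesssim\delta\kappa(x)$ and $|\varphi[v]|\lesssim\delta c$, as well as $|v(\lambda)-p(\lambda)|\lesssim\delta|p(\lambda)|+\delta c$ for all real $\lambda$. The last inequality implies the stated bound for $|v-p|_z$.

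Finally, let $d=\dist(z_x,z_T)$. By Lemma~\ref{lem:KN}(1),
$$
R(x)+T|p|_{z_x}\geqslant N_T(z_x)\geqslant\tfrac12e^{d/2}R_T.
$$
If $e^{d/2}\geqslant4$, this gives $|p|_{z_T}\leqslant R_T/T\leqslant4e^{-d/2}|p|_{z_x}$. For smaller $d$ the bound $|p|_{z_T}\lesssim e^{-d/2}|p|_{z_x}$ is trivial. As $b$ is linear, $|b|_{z_T}\leqslant e^{d/2}|b|_{z_x}$, and the two factors cancel.
\end{proof}

\subsection{Geodesics and straight lines}

Let $x(t)$ be a geodesic and $p(t)=\theta[\dot x(t)]$. We write $c(t)$, $z_T(t)$, $R_T(t)$ and $T_j(t)$ for the quantities attached to $(x(t),p(t))$. For a compact time interval $I$ put
$$
\varrho(I)=\max_{t\in I}R(x(t)).
$$
In the next two lemmas we assume that $\int_Ic\,\d t\leqslant L$, where $L\geqslant1$ and $\delta L$ is smaller than a suitable absolute constant. The implied constants do not depend on $L$.

\begin{lem}\label{lem:line}
Let $t_0,t\in I$ and $T>0$ with $|t-t_0|\leqslant T$. Put $z=z_T(t_0)$ and $R=R_T(t_0)$. Then
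\begin{equation}\label{eq:line}
T|p(t)-p(t_0)|_z+|x(t)-x(t_0)-(t-t_0)p(t_0)|_z\lesssim\delta LR.
\end{equation}
Moreover, $R_T(t)\approx R$ and $\dist(z_T(t),z)\lesssim1$. For every subinterval $I'\ni t_0$ of positive length, $\varrho(I')\approx R_{|I'|}(t_0)$.
\end{lem}

\begin{proof}
We argue by continuity in $t$. Suppose that, from $t_0$ up to $t$, the left hand side of~\eqref{eq:line} is at most a small absolute constant times $R$. Then at each such time $N_T(z)\lesssim R$. The maxima of a polynomial of degree eight over two overlapping intervals of equal length are comparable. So~\eqref{eq:RP} and~\eqref{eq:Plip} give $R_T(t)\gtrsim R$. Hence $R_T(t)\approx R$ and $\dist(z_T(t),z)\lesssim1$.

The maps $(b,p)\mapsto bp'-3b'p$ and $(\alpha,p)\mapsto\alpha p'-\frac32\alpha'p$ are $\mathrm{SL}(2,\R)$-equivariant. Therefore~\eqref{eq:geod}, \eqref{eq:conn} and Proposition~\ref{prop:size} give
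$$
|\dot p|_z\lesssim\big(|b|_z|p|_z+|\varphi[\dot x]|\big)|p|_z\lesssim\frac{\delta cR}T,\qquad|\dot x-p|_z\lesssim\frac{\delta R}T+\delta cR.
$$
Integration yields~\eqref{eq:line}, which improves on our assumption. The last statement follows from~\eqref{eq:line} with $T=|I'|$, together with~\eqref{eq:RP} and~\eqref{eq:Plip}.
\end{proof}

For $x,p\in V$ and $S>0$ define
$$
\Lambda_S=\int_{T_1}^S\frac{\beta(z_T)}{R_T}\,\frac{\d T}T,
$$
which is understood to be zero if $T_1\geqslant S$. This quantity depends only on the straight line through $x$ with velocity $p$.

\begin{lem}\label{lem:count}
We have $\int_Ic\,\d t\lesssim1+\Lambda$, where $\Lambda=\sup_{t\in I}\Lambda_{|I|}(t)$.
\end{lem}

\begin{proof}
Put $T_9=\infty$. We prove by induction on $j=0,\dots,8$ that $\int_{I'}c\,\d t\lesssim1+\Lambda$ for every subinterval $I'$ on which $T_{j+1}\geqslant|I'|$. The case $j=8$ is the lemma.

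Let $j=0$ and $T=|I'|$. At each time in $I'$ we have $R_T\approx R(x)$ by~\eqref{eq:RP}, so $\dist(z_T,z_x)\lesssim1$. Hence $T|p|_{z_x}\lesssim R(x)$. As $\beta(z_x)\leqslant R(x)$, we get $c\lesssim1/T$.

Let $j\geqslant1$. After bisecting $I'$ we may assume that $T_{j+1}\geqslant2|I'|$. Put $T_*=\inf_{I'}T_j$, which is positive since $P>0$. If $T_*\geqslant|I'|$, the induction hypothesis applies. Otherwise choose $t_0\in I'$ with $T_j(t_0)\leqslant2T_*$. The part of $I'$ where $|t-t_0|\leqslant4T_*$ is covered by eight intervals of length at most $T_*$, and the induction hypothesis applies to each of them.

For the remaining $t$ put $T=|t-t_0|$, $z=z_T(t_0)$ and $R=R_T(t_0)$. Every zero of $\tau\mapsto P(x(t_0)+\tau p(t_0))$ has modulus at most $T/2$ or at least $2T$. Factorising and using~\eqref{eq:RP}, we find
$$
P\big(x(t_0)+(t-t_0)p(t_0)\big)\approx R^8.
$$
By~\eqref{eq:line} and~\eqref{eq:Plip} it follows that $R(x(t))\gtrsim R$, while $N_{x(t)}(z)\lesssim R$. So $z_{x(t)}$ is within bounded distance of $z$, and
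$$
c(t)\approx\frac{\beta(z)|p(t)|_z}{R^2}\lesssim\frac{\beta(z_T(t_0))}{T\,R_T(t_0)}.
$$
Since $T\geqslant T_1(t_0)$, the integral of $c$ over these $t$ is $O(\Lambda)$.
\end{proof}

It remains to see when $\Lambda_S$ can be large.

\begin{lem}\label{lem:flat}
There is an absolute constant $C_0$ with the following property. If $\ell\geqslant0$ and $\Lambda_S\geqslant C_0(1+\ell)$, then there is a point $y\in\U$ with
$$
\dist(y,z_S)=\ell,\quad\dist(y,\mathrm{i})\leqslant\dist(z_S,\mathrm{i})-\ell+O(1),\quad N_x(y)\lesssim e^{-3\ell/2}R_S.
$$
\end{lem}

\begin{proof}
Let $\gamma\colon[0,d]\to\U$ be the geodesic from $z_x$ to $z_S$. We claim that $z_T$ is within bounded distance of $\gamma$ for $T\leqslant S$. As hyperbolic triangles are thin, some point $o$ of $\gamma$ is within bounded distance of both segments $[z_x,z_T]$ and $[z_S,z_T]$. Put $a=\dist(o,z_T)$. Lemma~\ref{lem:KN}(1) gives
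$$
N_x(o)\lesssim e^{-a/2}N_x(z_T),\qquad N_S(o)\lesssim e^{-a/2}N_S(z_T).
$$
Since $N_T^2$ is a convex combination of $N_x^2$ and $N_S^2$, we get $N_T(o)\lesssim e^{-a/2}R_T$. Hence $a\lesssim1$.

So for each $T\leqslant S$ there is an integer $k\in[0,d]$ with $\beta(z_T)\approx\beta(\gamma(k))$ and $R_T\gtrsim N_x(\gamma(k))$. By~\eqref{eq:RP} we have $R_{\tilde T}\gtrsim(\tilde T/T)^{1/8}R_T$ for $\tilde T\geqslant T\geqslant T_1$. Integrating separately over the values of $T$ belonging to each $k$, we obtain
$$
\Lambda_S\lesssim\sum_{0\leqslant k\leqslant d}\frac{\beta(\gamma(k))}{N_x(\gamma(k))}.
$$
Now $\dist(\gamma(r),\mathrm{i})=|r-r_0|+\mathrm{const}+O(1)$ for some $r_0\in\R$, so $\beta(\gamma(r))$ is comparable to a multiple of $e^{3|r-r_0|/2}$. Also $N_x(\gamma(r))^2\approx a_1e^r+a_3e^{3r}$, and the second term dominates from some $r_1\geqslant-\infty$ on. Put $r_*=\max\{0,r_0,r_1\}$. The points $r_0$ and $r_1$ cut $[0,r_*]$ into at most two intervals. On each of them $\beta/N_x$ is comparable to a multiple of $e^{-2r}$, $e^{-3r}$ or $e^r$. As $\beta/N_x\leqslant1$ everywhere, we conclude that
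$$
\Lambda_S\lesssim1+\max\{d-r_*,0\}.
$$
For suitable $C_0$ the hypothesis thus forces $d-\ell\geqslant r_*$. Beyond $r_*$ both $\beta$ and $N_x$ grow like $e^{3r/2}$, so $y=\gamma(d-\ell)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\ell$ be a large absolute constant, to be fixed below. By Lemma~\ref{lem:count} there is $L=L(\ell)\geqslant1$ such that, for small $\delta$, every interval $I$ with $\int_Ic\,\d t=L$ contains a time at which $\Lambda_{|I|}\geqslant C_0(1+\ell)$. We take $\delta_0$ so small that $\delta_0Le^{3\ell}\leqslant1$ and that Lemmas~\ref{lem:line} and~\ref{lem:count} apply with $3L$ in place of $L$.

Suppose that a geodesic defined on $[0,t_*)$, with $t_*<\infty$, cannot be extended to $t_*$. If $\int_0^{t_*}c\,\d t$ were finite, then~\eqref{eq:line} would bound $x(t)$ and $p(t)$ near $t_*$, and the geodesic would extend. So $[0,t_*)$ is the union of consecutive compact intervals $I_0,I_1,\dots$ with $\int_{I_k}c\,\d t=L$. Put $\varrho_k=\varrho(I_k)\geqslant1$. Lemma~\ref{lem:line} and the inequality $R_{3T}\leqslant3R_T$ give an absolute constant $C_1\geqslant1$ such that
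\begin{equation}\label{eq:growth}
|I_{k+1}|\leqslant2|I_k|\quad\Longrightarrow\quad\varrho_{k+1}\leqslant C_1\varrho_k.
\end{equation}
We claim that for $k\geqslant1$,
\begin{equation}\label{eq:convex}
\varrho_k\lesssim e^{-3\ell/2}\max\{\varrho_{k-1},\varrho_k,\varrho_{k+1}\}.
\end{equation}

Let $I=I_{k-1}\cup I_k\cup I_{k+1}$, $S=|I|$ and $\varrho=\varrho(I)$. Choose $t_1\in I_{k-1}$ and $t_2\in I_{k+1}$ at which $\Lambda_S\geqslant C_0(1+\ell)$, and let $y_1,y_2$ be the points given by Lemma~\ref{lem:flat}. Put $z=z_S(t_1)$. By Lemma~\ref{lem:line}, $\dist(z_S(t_2),z)\lesssim1$ and $R_S(t_1)\approx R_S(t_2)\approx\varrho$. Thus both points satisfy
$$
\dist(y_j,z)\leqslant\ell+O(1),\qquad\dist(y_j,\mathrm{i})\leqslant\dist(z,\mathrm{i})-\ell+O(1).
$$
In the hyperbolic plane these inequalities place $y_j$ within bounded distance of the segment $[z,\mathrm{i}]$, at distance $\ell+O(1)$ from $z$. Hence $\dist(y_1,y_2)\lesssim1$, and
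$$
N_{x(t_1)}(y_1)+N_{x(t_2)}(y_1)\lesssim e^{-3\ell/2}\varrho.
$$
Let $t\in I_k\subset[t_1,t_2]$. By~\eqref{eq:line}, $x(t)$ differs from a convex combination of $x(t_1)$ and $x(t_2)$ by a vector $v$ with $|v|_z\lesssim\delta L\varrho$. Then
$$
|v|_{y_1}\lesssim\delta Le^{3\ell/2}\varrho\leqslant e^{-3\ell/2}\varrho.
$$
Therefore $R(x(t))\leqslant N_{x(t)}(y_1)\lesssim e^{-3\ell/2}\varrho$, which proves~\eqref{eq:convex}.

Now fix $\ell$ so large that~\eqref{eq:convex} implies
$$
\max\{\varrho_{k-1},\varrho_{k+1}\}\geqslant2C_1\varrho_k\qquad\text{for all }k\geqslant1.
$$
Since $\varrho_k\geqslant1$, we cannot have $\varrho_{k-1}\geqslant2C_1\varrho_k$ for all $k$. So $\varrho_{k+1}\geqslant2C_1\varrho_k$ for some $k$, and then by induction for all larger $k$. By~\eqref{eq:growth}, $|I_{k+1}|>2|I_k|$ for all these $k$. This contradicts $\sum_k|I_k|=t_*<\infty$.
\end{proof}

\end{document}
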